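\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\VM}{\mathrm{VM}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Thresholds for the Swendsen-Wang Dynamics on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Swendsen-Wang dynamics for the $q$-state ferromagnetic Potts model on the $n$-vertex complete $d$-ary tree with a fixed boundary condition. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda showed that Variance Mixing gives relaxation time $O(1)$ and that Entropy Mixing gives mixing time $O(\log n)$. They expected both bounds to hold for all boundary conditions up to the reconstruction threshold.

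We prove that Variance Mixing, Entropy Mixing and bounded relaxation time are equivalent. For all $q$, $d$ and temperatures, we show that the dynamics is optimal under every boundary condition if and only if a sum of squared influences is uniformly bounded. We then locate the transition exactly in two regimes. For $q\le q_d$, where $q_d>4$ and $q_d=e^{(1+o(1))\sqrt d}$, it occurs at an explicit Kesten-Stigum point of a phase with two dominant colors. For $q$ large in terms of $d$, it occurs at the uniqueness threshold. For every $q\ge3$ the dynamics can be polynomially slow strictly below the reconstruction threshold.
\end{abstract}

\section{Introduction}

The ferromagnetic Potts model is a basic setting for relating phase transitions to the convergence of Markov chains. On a regular tree the boundary is as large as the volume, so this relation depends on the boundary condition. In this paper we characterize when the Swendsen-Wang dynamics on the tree converges at the optimal rate.

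Fix integers $q\ge2$ and $d\ge3$ and an inverse temperature $\beta>0$. Let $T$ be the complete $d$-ary tree of height $h$, with $n$ vertices, and let $\partial T$ consist of $d$ further children for each leaf. A \emph{boundary condition} is a coloring $\tau\in[q]^{\partial T}$. The Gibbs distribution on colorings of $T\cup\partial T$ that extend $\tau$ is
\[
\mu(\sigma)\propto\exp\Big(\beta\sum_{\{u,v\}}\one[\sigma_u=\sigma_v]\Big),
\]
where the sum is over the edges of $T\cup\partial T$. A step of the \emph{Swendsen-Wang (SW) dynamics}~\cite{SW,ES} has two parts.
\begin{enumerate}
\item Keep each monochromatic edge independently with probability $p=1-e^{-\beta}$. The components of the resulting edge set $A$ are called \emph{clusters}. A cluster is \emph{free} if it avoids $\partial T$.
\item Give each free cluster an independent uniform color. All other vertices keep their color.
\end{enumerate}
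We write $\trel$ for the inverse spectral gap of this chain and $\tmix$ for its total variation mixing time. We call the dynamics \emph{optimal at $\beta$} if $\trel=O(1)$ and $\tmix=\Theta(\log n)$ uniformly over all boundary conditions.

Two static thresholds are relevant. The Gibbs measure on the infinite tree is unique below the \emph{uniqueness threshold} $\beta_u$, which is given by
\begin{equation}\label{eq:bu}
e^{\beta_u}-1=\inf_{0<x<1}\frac{1+(q-1)x^d}{x+x^2+\dots+x^{d-1}};
\end{equation}
see~\cite{Hag,BGPZ}. Below the \emph{reconstruction threshold} $\beta_r$, the spins at a distant level of the free-boundary measure are asymptotically independent of the root. For $q=2$ one has $\beta_r=\log\frac{\sqrt d+1}{\sqrt d-1}$~\cite{BRZ}.

Martinelli, Sinclair and Weitz~\cite{MSW04,MSW07} introduced two conditions on the decay of point-to-set correlations, \emph{Variance Mixing} (VM) and \emph{Entropy Mixing} (EM); see Definition~\ref{def:vm}. They verified both for all boundary conditions when
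\begin{equation}\label{eq:old}
\beta<\max\Big\{\beta_u,\ \log\frac{\sqrt d+1}{\sqrt d-1}\Big\}.
\end{equation}
(In their normalization the second term carries a factor $\frac12$, and it is quoted in that form in~\cite{BCSV}.) Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV} proved that VM implies $\trel=O(1)$ and that EM implies $\tmix=O(\log n)$. Hence the SW dynamics is optimal in the range~\eqref{eq:old}. They regarded VM as strictly weaker than EM, and they expected optimality for all $\beta<\beta_r$. Recently Blanca, Gheissari, Park and Zhang~\cite{BGPZ} proved that on bounded-degree graphs the SW dynamics is at least as fast as the continuous-time Glauber dynamics, in both spectral gap and modified log-Sobolev constant. All of these results on the tree give sufficient conditions for fast convergence. Our first theorem shows that VM is also necessary, and that EM is not an additional hypothesis.

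\begin{theorem}\label{thm:equiv}
Let $q\ge2$, $d\ge3$ and $\beta>0$. For any family of complete $d$-ary trees with boundary conditions, the following are equivalent:
\begin{enumerate}
\item[(i)] Variance Mixing holds;
\item[(ii)] Entropy Mixing holds;
\item[(iii)] the SW dynamics has relaxation time $O(1)$.
\end{enumerate}
Each of them implies that the mixing time of the SW dynamics is $\Theta(\log n)$.
\end{theorem}

The implication from (iii) to (i) uses the fact that the boundary spins are fixed. With a free boundary the SW dynamics is fast at every temperature~\cite{Huber}, while VM fails above $\beta_r$.

When all boundary conditions are considered together, two-point correlations decide the matter. Let $T_v$ be the subtree rooted at $v$. For $u\in T_v$, let the \emph{influence} $I(v,u)$ be the largest total variation distance between the laws of $\sigma_u$ given two values of $\sigma_v$. Set
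\[
\chi(\tau)=\max_{v\in T}\sum_{u\in T_v}I(v,u)^2,
\qquad
\chi^*=\sup_{h,\tau}\chi(\tau).
\]

\begin{theorem}\label{thm:crit}
For all $q\ge2$, $d\ge3$ and $\beta>0$ there is $c>0$ such that $\trel\ge c\,\chi(\tau)$ for every height and every boundary condition $\tau$. The SW dynamics is optimal at $\beta$ if and only if $\chi^*<\infty$.
\end{theorem}

Boundedness of $\chi$ is a condition of Kesten-Stigum type. For a single Potts measure such a condition does not rule out reconstruction~\cite{MP}. Theorem~\ref{thm:crit} says that it is the exact criterion for the worst boundary condition.

We next evaluate this criterion. Let $x_d\in(0,1)$ solve $1+x+\dots+x^{d-1}=\sqrt d$, let $y_d=x_d^{\,d}$, and define
\[
\hat\beta=\log\Big(1+\frac{2+(q-2)y_d}{\sqrt d-1}\Big),
\qquad
q_d=2+\frac1{2\sqrt d\,y_d}.
\]
It follows from Lemma~\ref{lem:num} that $q_d>4$ for all $d\ge3$ and that $q_d=e^{(1+o(1))\sqrt d}$.

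\begin{theorem}\label{thm:small}
Let $q\ge2$ and $d\ge3$.
\begin{enumerate}
\item[(i)] For every $h$ there is a boundary condition under which $\trel=n^{\Omega(1)}$ if $\beta>\hat\beta$, and $\trel=\Omega(\log^2n)$ if $\beta=\hat\beta$.
\item[(ii)] If $q\le q_d$ and $\beta<\hat\beta$, then the SW dynamics is optimal at $\beta$.
\item[(iii)] If $q=2$ then $\hat\beta=\beta_r$. If $q\ge3$ then $\hat\beta<\beta_r$.
\end{enumerate}
\end{theorem}

So for $q\le q_d$ the dynamics is optimal exactly when $\beta<\hat\beta$. This covers $q=2,3,4$ for every $d\ge3$, and for $3\le q\le q_d$ it strictly extends~\eqref{eq:old}. Parts (i) and (iii) show that the expectation in~\cite{BCSV} fails for every $q\ge3$ and $d\ge3$. The range $q\le q_d$ cannot be enlarged by more than a factor $4+o(1)$ as $d\to\infty$; see Remark~\ref{rem:range}. For large $q$ a different mechanism takes over.

\begin{theorem}\label{thm:large}
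For every $d\ge3$ there is $Q_d$ such that the following holds for all $q\ge Q_d$ and all $\beta\ge\beta_u$. For every $h$ there is a boundary condition under which $\trel=n^{\Omega(1)}$. Consequently the SW dynamics is optimal exactly when $\beta<\beta_u$.
\end{theorem}

For $q_d<q<Q_d$ we do not evaluate the criterion of Theorem~\ref{thm:crit}, and we do not know that the set of optimal $\beta$ is an interval. We also prove no matching upper bound at $\beta=\hat\beta$.

Several of our arguments have precedents for the Glauber dynamics. Berger, Kenyon, Mossel and Peres~\cite{BKMP} used linear test functions above the Kesten-Stigum bound, and showed that a constant gap implies non-reconstruction. Ding, Lubetzky and Peres~\cite{DLP} proved a $\log^2n$ lower bound for the Ising model at $\beta_r$. Boundary conditions that slow down the hard-core model were constructed in~\cite{RSVVY}. The passage from concentration of the posterior to EM is due to~\cite{MSW04}, where a constant gap alone yields a log-Sobolev constant $\Omega(1/\log n)$. For homogeneous chains with free boundary, Sly and Zhang~\cite{SZ}, building on~\cite{JM}, derived this concentration from non-reconstruction and the strict Kesten-Stigum inequality.

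The phases with two dominant colors were described in~\cite{KRK}. Their extremality was studied in~\cite{KR}, and boundary conditions that produce them on the binary tree were given in~\cite{GRR}. Our construction for Theorem~\ref{thm:large} is related to an example in~\cite{BGPZ}, where pinning interior vertices creates large influences inside the uniqueness region. We may only pin $\partial T$, and we need the squared influences to be large.

\medskip\noindent\textbf{Our techniques.}
The lower bounds rest on the observation that free clusters are at most critical, at every temperature and for every boundary condition. As a result, the SW dynamics acts on sums of single-spin functions as a local chain would. For the upper bounds we reveal distant spins one subtree at a time and apply the chain rule for mutual information. This bounds the information about the root by squared influences in partly revealed environments. A compactness argument shows that these environments are close to ones produced by boundary conditions. The exact value $\hat\beta$ comes from a sharp bound on the Euclidean norm of the edge kernels over a set that absorbs the tree recursion.

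\medskip\noindent\textbf{Paper organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves the lower bounds on $\trel$. Theorems~\ref{thm:equiv} and~\ref{thm:crit} are proved in Section~\ref{sec:upper}, Theorem~\ref{thm:small} in Section~\ref{sec:two}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

Put $B=e^\beta$, $\lambda=B-1$ and $\theta=\lambda/(q+\lambda)$, so that $p=\lambda/B$. Unless stated otherwise, the positive constants $c,C$ depend only on $q,d,\beta$ and may change from line to line. The height of a vertex is its distance to the leaves. We write $L(v,k)$ for the set of vertices of $T_v$ at distance $k$ from $v$. For $f\in\mathbb R^q$, let $|f|$ be its Euclidean norm and let $\osc f=\max f-\min f$.

\medskip\noindent\textbf{The tree recursion.}
Let $\mu_v$ be the Gibbs distribution on $T_v$ with boundary condition $\tau$ and with the edge above $v$ deleted. The \emph{message} $m_v$ is the law of $\sigma_v$ under $\mu_v$. For $v\in\partial T$ it is the point mass at $\tau_v$. Then
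\begin{equation}\label{eq:rec}
m_v(a)\propto\prod_{w\text{ child of }v}\big(1+\lambda m_w(a)\big).
\end{equation}
Under $\mu$ the spins form a Markov chain on the tree. The kernel from the parent of $w$ to $w$ is $K_{m_w}$, where $K_m(a,b)=m(b)(1+\lambda\one[a=b])/(1+\lambda m(a))$. Writing $m(f)=\sum_am(a)f_a$, we have
\begin{equation}\label{eq:K}
(K_mf)_a=m(f)+t_a\big(f_a-m(f)\big),\qquad t_a=\frac{\lambda m(a)}{1+\lambda m(a)}.
\end{equation}
Each row of $K_m$ lies between $m/B$ and $Bm$. Hence all messages, kernels and single-spin marginals in $T$ have entries at least $\pi_0=1/(qB^{d+1})$. Moreover, the law of $\sigma_{T_v}$ has density in $[1/B,B]$ with respect to $\mu_v$, whatever the law of the parent's spin.

Modulo constants, the map $\log m\mapsto\log(1+\lambda m)$ has derivative $K_m$. The rows of $K_m$ dominate $m/B$, so $K_m$ contracts oscillations by the factor $1-1/B=p$. Therefore, for positive probability vectors $m,m'$,
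\begin{equation}\label{eq:contr}
\osc\log\frac{1+\lambda m}{1+\lambda m'}\le p\,\osc\log\frac m{m'}.
\end{equation}

\medskip\noindent\textbf{Influences.}
Let $\|f\|=\min_{s\in\mathbb R}|f-s\one|$, a norm on $\mathbb R^q$ modulo constants. It satisfies $\osc f/\sqrt2\le\|f\|\le\sqrt q\,\osc f$. Let $K_{v,u}$ be the product of the kernels along the path from $v$ to $u\in T_v$. From now on $I(v,u)$ denotes the operator norm of $K_{v,u}$ for $\|\cdot\|$. This changes $I$ and $\chi$ only by factors depending on $q$. Put $S_v(k)=\sum_{u\in L(v,k)}I(v,u)^2$.

\begin{lemma}\label{lem:S}
If $\chi(\tau)\le\chi_0$, then $S_v(k)\le\chi_0e^{-k/\chi_0}$ for all $v$ and $k$.
\end{lemma}

\begin{proof}
Let $U(k)=\sum_{j\ge k}S_v(j)$. Operator norms are submultiplicative, so $U(k)\le\chi_0S_v(k)$. Hence $U(k+1)\le(1-1/\chi_0)U(k)$, and $U(0)\le\chi_0$.
\end{proof}

\noindent\textbf{Posteriors.}
For $\ell\ge1$ let $M_v^\ell=\mu_v(\sigma_v=\cdot\mid\sigma_{L(v,\ell)})$, and let
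\[
V_v(\ell)=\E_{\mu_v}|M_v^\ell-m_v|^2,\qquad V(\ell)=\max_{v\in T}V_v(\ell).
\]
If $L(v,\ell)$ is empty, then $V_v(\ell)=0$. Otherwise $M_v^\ell$ is the message at $v$ when $\sigma_{L(v,\ell)}$ is used as the boundary condition. By the Markov property, $M_v^\ell$ is a reverse martingale in $\ell$ under $\mu_v$. In particular $V_v(\ell)$ is nonincreasing.

\medskip\noindent\textbf{Mixing conditions.}
Recall that $\Ent_\nu g=\E_\nu[g\log(g/\E_\nu g)]$ for $g\ge0$.

\begin{definition}\label{def:vm}
Let $v\in T$, let $\nu$ be the law of $\sigma_{T_v}$ given a spin at the parent of $v$ (if there is one), and let $g$ be a function of the spins of $T_v$ at distance at least $\ell$ from $v$. The condition $\VM(\ell,\eps)$ requires $\Var_\nu(\E_\nu[g\mid\sigma_v])\le\eps\Var_\nu g$ for all such $v,\nu,g$. The condition $\EM(\ell,\eps)$ is the same with $\Ent$ in place of $\Var$ and with $g\ge0$.
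\end{definition}

We use the main results of~\cite{BCSV} in the following form. The restrictions on $\eps$ are the ones used in the proofs there.

\begin{theorem}[\cite{BCSV}]\label{thm:BCSV}
There is $c_0=c_0(q,d,\beta)\in(0,\frac14)$ such that the following hold, with implied constants depending only on $q,d,\beta,\ell,\eps$.
\begin{enumerate}
\item[(a)] If $\VM(\ell,\eps)$ holds with $\eps<\frac1{2(\ell+1)}$, then $\trel=O(1)$.
\item[(b)] If $\EM(\ell,\eps)$ holds with $\eps\le\frac{c_0}{(\ell+1)^2}$, then $\tmix=O(\log n)$.
\item[(c)] For every boundary condition, $\tmix=\Omega(\log n)$.
\end{enumerate}
\end{theorem}

We say that \emph{VM holds} for a family of trees and boundary conditions if one pair $(\ell,\eps)$ as in (a) works for the whole family. We say that \emph{EM holds} if the same is true of (b). Taking $g=1+sf$ and letting $s\to0$ shows that $\EM(\ell,\eps)$ implies $\VM(\ell,\eps)$. So EM implies VM.

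\medskip\noindent\textbf{The Dirichlet form.}
Let $\sigma\sim\mu$ and let $A$ be produced by the first part of an SW step. The pair $(\sigma,A)$ has weight proportional to $\lambda^{|A|}$ on pairs in which every edge of $A$ is monochromatic~\cite{ES}. The second part of the step resamples $\sigma$ given $A$. Hence the chain is positive semidefinite, and
\begin{equation}\label{eq:dir}
\trel=\sup_f\frac{\Var_\mu f}{\mathcal E(f)},\qquad\mathcal E(f)=\E\Var(f\mid A).
\end{equation}
Also $\tmix\ge(\trel-1)\log2$.

\section{Lower bounds for the SW dynamics}\label{sec:lower}

This section proves two consequences of a bounded relaxation time.

\begin{proposition}\label{prop:linear}
Let $g_u\in\mathbb R^q$ for $u\in T$, not all constant, and put $G_v=\sum_{u\in T_v}K_{v,u}g_u$. Then
\[
\trel\ge c\,\frac{\sum_v\|G_v\|^2}{\sum_u\|g_u\|^2}.
\]
In particular $\trel\ge c\,\chi(\tau)$.
\end{proposition}

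\begin{proposition}\label{prop:nonrec}
For all $t_0,\delta>0$ there is $\ell_0=\ell_0(t_0,\delta,q,d,\beta)$ such that $\trel\le t_0$ implies $V(\ell_0)\le\delta$.
\end{proposition}

Both follow from a description of the free clusters.

\begin{lemma}\label{lem:free}
There are numbers $\rho_w\in(0,\theta]$, $w\in T$, with the following properties. Let $\mathcal C_v$ be the cluster of $v$ in the independent percolation on $T_v$ in which the edge above $w$ is open with probability $\rho_w$. Let $\rho(v,u)=\Pr(u\in\mathcal C_v)$.
\begin{enumerate}
\item[(a)] For any family $\mathcal F$ of subsets of $T_v$, the probability that the $A$-cluster of $v$ is free and meets $T_v$ in a member of $\mathcal F$ is at most $\Pr(\mathcal C_v\in\mathcal F)$.
\item[(b)] $\sum_{u\in L(v,k)}\rho(v,u)\le C$ for all $v$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(\sigma,A)$ on $T_v$ and its boundary, and let $Z_v$ be their total weight. Let $Z_v^a$ be the weight of those in which $\sigma_v=a$ and $v$ is connected to $\partial T$. Let $Z_v^0$ be the weight of those in which $\sigma_v=a$ and $v$ is not connected to $\partial T$. Recoloring the cluster of $v$ shows that $Z_v^0$ does not depend on $a$. For $w\in\partial T$ set $Z_w=1$, $Z_w^0=0$ and $Z_w^a=\one[a=\tau_w]$. With products over the children of $v$,
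\begin{equation}\label{eq:Z}
Z_v^0=\prod_w(Z_w+\lambda Z_w^0),\qquad
Z_v^0+Z_v^a=\prod_w(Z_w+\lambda Z_w^0+\lambda Z_w^a).
\end{equation}
For $w\in T$ put $X_w=\sum_{a\in[q]}Z_w^a/Z_w^0$ and
\[
\rho_w=\frac{\lambda Z_w^0}{Z_w+\lambda Z_w^0}=\frac\lambda{q+\lambda+X_w}\le\theta.
\]
Condition on $\sigma_v$, on everything outside $T_v$, and on the event that $v$ is not connected to $\partial T$ within $T_v$. By the first identity in~\eqref{eq:Z}, the edges to the children $w\in T$ of $v$ are open independently with probabilities $\rho_w$. Below each open edge the same conditioning holds again. This proves (a).

If $d\theta\le1$, the sum in (b) is at most $(d\theta)^k\le1$. Suppose that $d\theta>1$, so that $X^\circ=d\lambda-q-\lambda>0$. Divide the two identities in~\eqref{eq:Z} and use $\prod(1+s_w)\ge1+\sum s_w$. This gives $X_v\ge d\lambda$ if $v$ is a leaf, and
\[
X_v\ge\sum_w\rho_wX_w=\sum_w\frac{\lambda X_w}{q+\lambda+X_w}
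\]
otherwise. By induction on the height, $X_v\ge X^\circ$ for all $v$. Also $X_v\le qB^d$ by~\eqref{eq:Z}. Iterating the displayed inequality yields $X^\circ\sum_{u\in L(v,k)}\rho(v,u)\le X_v\le qB^d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $f(\sigma)=\sum_ug_u(\sigma_u)$, and reveal the spins level by level from the root. The martingale increment at $v$ is $G_v(\sigma_v)$ minus its conditional mean. Hence $\Var_\mu f\ge\pi_0\sum_v\|G_v\|^2$.

Given $A$, the free clusters $\mathcal C$ have independent uniform colors, so $\Var(f\mid A)=q^{-1}\sum_{\mathcal C}\|\sum_{u\in\mathcal C}g_u\|^2$. By Lemma~\ref{lem:free}(a), two vertices $u,u'$ whose last common ancestor is $v$ lie in the same free cluster with probability at most $\rho(v,u)\rho(v,u')$. Lemma~\ref{lem:free}(b) gives $\sum_{u\in L(v,k)}\rho(v,u)^2\le C\theta^k$. By the Cauchy-Schwarz inequality,
\[
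\mathcal E(f)\le\sum_v\Big(\sum_{u\in T_v}\rho(v,u)\|g_u\|\Big)^2
\le\sum_v\Big(C\sum_{k\ge0}\theta^{k/2}\Big)\sum_{k\ge0}\theta^{k/2}\sum_{u\in L(v,k)}\|g_u\|^2
\le C\sum_u\|g_u\|^2.
\]
The first claim follows from~\eqref{eq:dir}.

For the second claim, let $v$ attain the maximum in $\chi(\tau)$. For $u\in T_v$ choose $f_u$ with $\|f_u\|=1$ and $\|K_{v,u}f_u\|=I(v,u)$. Every $g\in\mathbb R^q$ satisfies $\sum_{a<b}(g_a-g_b)^2=q\|g\|^2$. So there is a pair $a,b$ for which the numbers $D_u=(K_{v,u}f_u)_a-(K_{v,u}f_u)_b$ satisfy $D:=\sum_uD_u^2\ge\chi(\tau)/q$. Take $g_u=D_uf_u$ on $T_v$ and $g_u=0$ elsewhere. Then $\sum_u\|g_u\|^2=D$ and $\|G_v\|^2\ge D^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonrec}]
We first bound the probability that $\mathcal C_u$ reaches $L(u,k)$. Let $N_j=|\mathcal C_u\cap L(u,j)|$ and let $R\ge1$. Lemma~\ref{lem:free}(b) gives $\Pr(N_j>R)\le C/R$. Given $1\le N_j\le R$, we have $N_{j+1}=0$ with probability at least $(1-\theta)^{dR}$. The cluster dies out only once, so $\sum_j\Pr(1\le N_j\le R)\le(1-\theta)^{-dR}$. Averaging over $1\le j\le k$ gives
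\[
\Pr(N_k\ge1)\le\eta(k):=\inf_{R\ge1}\Big(\frac CR+\frac{(1-\theta)^{-dR}}k\Big),
\]
and $\eta(k)$ decreases to $0$.

Fix $N$, and choose $1=\ell_1<\dots<\ell_N$ with $d^{\ell_i}\eta(\ell_{i+1}-\ell_i)\le1/N$. Fix $v$ and $a$, and let $F_i=M_v^{\ell_i}(a)$ and $f=\sum_iF_i$. For $i<j$, the functions $F_i$ and $F_j$ are independent given $A$ unless some free cluster meets both $L(v,\ell_i)$ and $L(v,\ell_j)$. Such a cluster contains some $u\in L(v,\ell_i)$ together with a descendant of $u$ at distance $\ell_j-\ell_i$. By Lemma~\ref{lem:free}(a), this has probability at most $1/N$. Since $0\le F_i\le1$, we get $\mathcal E(f)\le N+N^2/N=2N$.

On the other hand, under $\mu_v$ the covariance of $F_i$ and $F_j$ is $\Var_{\mu_v}F_{\max(i,j)}\ge\Var_{\mu_v}F_N$. Hence $\Var_\mu f\ge B^{-1}N^2\Var_{\mu_v}F_N$. Using~\eqref{eq:dir} and summing over $a$, we obtain $V_v(\ell_N)\le2qBt_0/N$. Now take $N$ large.
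\end{proof}

\section{Bounded influences imply fast mixing: Proofs of Theorems~\ref{thm:equiv} and~\ref{thm:crit}}\label{sec:upper}

The two theorems follow from Section~\ref{sec:lower} and three further lemmas.

\begin{lemma}\label{lem:boot}
For every $\chi_0$ there are $\delta>0$ and $k\ge1$, depending only on $\chi_0,q,d,\beta$, with the following property. If $\chi(\tau)\le\chi_0$ and $V(\ell_0)\le\delta$, then $V(\ell+k)\le V(\ell)/2$ for all $\ell\ge\ell_0$.
\end{lemma}

\begin{lemma}\label{lem:compact}
If $\chi^*<\infty$, then $\sup_{h,\tau}V(\ell)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:EM}
Suppose that $V(\ell)\le C_1e^{-c_1\ell}$ for all $\ell\ge1$. Then $\EM(\ell,C_2e^{-c_2\ell})$ holds for all $\ell\ge1$, where $C_2,c_2>0$ depend only on $C_1,c_1,q,d,\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We have seen that (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thm:BCSV}(a). Assume (iii). Propositions~\ref{prop:linear} and~\ref{prop:nonrec} give the hypotheses of Lemma~\ref{lem:boot}, with constants that are uniform over the family. So $V(\ell)$ decays exponentially, and Lemma~\ref{lem:EM} with $\ell$ large gives (ii). The mixing time is then given by Theorem~\ref{thm:BCSV}(b),(c).
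\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Proposition~\ref{prop:linear} is the lower bound, and it shows that optimality forces $\chi^*<\infty$. Conversely, if $\chi^*<\infty$, then Lemmas~\ref{lem:compact}, \ref{lem:boot} and~\ref{lem:EM} show that EM holds for the family of all boundary conditions. Apply Theorem~\ref{thm:BCSV}.
\end{proof}

\subsection{A chain rule: Proofs of Lemmas~\ref{lem:boot} and~\ref{lem:compact}}

Let $x=(x_w)_{w\in L(v,k)}$ be any probability vectors. Treat them as the messages on $L(v,k)$, compute the messages above them by~\eqref{eq:rec}, and let $\Gamma_k(x)$ be the resulting value of $S_v(k)$. The kernels are smooth functions of $x$. So $\Gamma_k$ is Lipschitz for the distance $\sum_w|x_w-x_w'|$, with a constant $C_k$ depending only on $k,q,d,\beta$.

Given $\ell\ge1$ and $J\subseteq L(v,k)$, define the random vector $x^J$ by $x_w^J=M_w^\ell$ for $w\in J$ and $x_w^J=m_w$ for $w\notin J$.

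\begin{lemma}\label{lem:chain}
There is $C_0=C_0(q,d,\beta)$ such that, whenever $k,\ell\ge1$ and $L(v,k+\ell)\ne\emptyset$,
\[
V_v(k+\ell)\le C_0k\,V(\ell)\max_J\E_{\mu_v}\Gamma_k(x^J).
\]
\end{lemma}

\begin{proof}
Work under $\mu_v$, and let $\MI$ denote mutual information. For $u\in L(v,k)$ let $Y_u=\sigma_{L(u,\ell)}$, and let $N=d^k$. Pinsker's inequality gives $V_v(k+\ell)\le2\MI(\sigma_v;(Y_u)_u)$. The chain rule, applied in a uniformly random order, gives
\begin{equation}\label{eq:chain}
\MI(\sigma_v;(Y_u)_u)=\sum_{j=0}^{N-1}\frac1{N-j}\,\E_{|J|=j}\sum_{u\notin J}\MI(\sigma_v;Y_u\mid Y_J),
\end{equation}
where $J$ is a uniform subset of $L(v,k)$ of size $j$.

Fix $J$, a value of $Y_J$, and $u\notin J$. Under this conditioning the kernel $K$ from $\sigma_v$ to $\sigma_u$ is the one computed from $x^J$. Write $\|K\|$ for its operator norm. The law of $Y_u$ given $\sigma_u=b$ is unaffected by the conditioning. Its density with respect to $\mu_u$ is $R_b=M_u^\ell(b)/m_u(b)$. So the law of $Y_u$ given $\sigma_v=a$ has density $(KR)_a$. This density is at least $\pi_0$, because the entries of $K$ are at least $\pi_0$ and $\max_bR_b\ge1$.

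Mutual information is at most the largest relative entropy between two of these conditional laws. Relative entropy is in turn at most the chi-squared divergence. Hence the mutual information between $\sigma_v$ and $Y_u$, for this value of $Y_J$, is at most
\[
\max_{a,a'}\E_{\mu_u}\frac{\big((KR)_a-(KR)_{a'}\big)^2}{(KR)_{a'}}
\le\frac2{\pi_0}\|K\|^2\,\E_{\mu_u}\|R\|^2
\le\frac2{\pi_0^3}\|K\|^2\,V(\ell).
\]
The sum of $\|K\|^2$ over $u\notin J$ is at most $\Gamma_k(x^J)$. Substitute this in~\eqref{eq:chain} and use $\sum_j(N-j)^{-1}\le1+k\log d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boot}]
Choose $k$ with $C_0k\chi_0e^{-k/\chi_0}\le\frac14$, and then $\delta$ with $C_0kC_kd^kB\sqrt\delta\le\frac14$. For $\ell\ge\ell_0$ and $w\in L(v,k)$ we have $\E_{\mu_v}|M_w^\ell-m_w|\le B\sqrt\delta$. By Lemma~\ref{lem:S},
\[
\E_{\mu_v}\Gamma_k(x^J)\le S_v(k)+C_kd^kB\sqrt\delta\le\frac1{2C_0k}.
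\]
Now apply Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The quantity $V_v$ depends only on $T_v$ and its boundary, so it is enough to consider roots. Suppose that the lemma fails. Then there is $\delta>0$ such that, for every $j$, some boundary condition $\tau_j$ on a tree of height $h_j\ge j$ has $V_{\rm root}(j)>\delta$.

Fix $k$. For $j\ge k$ let $x^{(j)}$ be the messages at depth $k$ under $\tau_j$. By compactness there are indices $i\ge k$ and $j>h_i$ with
\[
C_k\sum_w|x_w^{(i)}-x_w^{(j)}|\le e^{-k/\chi^*}.
\]
We apply Lemma~\ref{lem:chain} to $\tau_j$ with $\ell=h_i+1-k$. Fix $J$ and the spins $\sigma$ at depth $h_i+1$. Define a boundary condition on the tree of height $h_i$ by using $\sigma$ below the vertices of $J$ and $\tau_i$ below the other vertices of depth $k$. Its messages at depth $k$ are $M_w^\ell$ for $w\in J$ and $x_w^{(i)}$ for $w\notin J$. Lemma~\ref{lem:S} applies to this boundary condition with $\chi_0=\chi^*$. Therefore $\Gamma_k(x^J)\le(\chi^*+1)e^{-k/\chi^*}$. Since $k+\ell\le j$ and $V(\ell)\le2$,
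\[
\delta<V_{\rm root}(k+\ell)\le2C_0k(\chi^*+1)e^{-k/\chi^*}.
\]
This is false for large $k$.
\end{proof}

\subsection{From variance to entropy: Proof of Lemma~\ref{lem:EM}}

\begin{proof}
Here constants may also depend on $C_1$ and $c_1$. Fix $v$ and $\nu$ as in Definition~\ref{def:vm}. We may assume that $L(v,\ell)\ne\emptyset$. Let $\Delta_u^j=\osc\log(M_u^j/m_u)$. Then $\Delta_u^j\le2d\beta$ and $\Delta_u^j\le C|M_u^j-m_u|$. By~\eqref{eq:rec} and~\eqref{eq:contr}, for $k<\ell$,
\[
\Delta_v^\ell\le p^k\sum_{u\in L(v,k)}\Delta_u^{\ell-k}.
\]
Given $\sigma_{L(v,k)}$, the summands are independent and bounded, and their means are at most $C\sqrt{V(\ell-k)}$. Take $k=\lfloor\alpha\ell\rfloor$, where $\alpha\in(0,1)$ is so small that $d^\alpha\le e^{c_1(1-\alpha)/2}$. Using $e^z\le1+Cz$ on $[0,2d\beta]$, we get
\begin{equation}\label{eq:mgf}
\E_\nu\exp\big(p^{-k}\Delta_v^\ell\big)\le\exp\big(Cd^k\sqrt{V(\ell-k)}\big)\le C.
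\end{equation}

Let $X_a=\nu(\sigma_v=a\mid\sigma_{L(v,\ell)})/\nu(\sigma_v=a)-1$, which has mean zero. The posterior under $\nu$ is proportional to $\nu(\sigma_v=a)M_v^\ell(a)/m_v(a)$. So $|\log(1+X_a)|\le\Delta_v^\ell\le2d\beta$, and hence $X_a^2\le C\Delta_v^\ell$. By~\eqref{eq:mgf}, $\E_\nu\exp(X_a^2/(Cp^k))\le C$. For a centered variable this implies $\E_\nu e^{sX_a}\le e^{Cp^ks^2}$ for all real $s$; see~\cite[Proposition~2.5.2]{Ver}.

Let $g\ge0$ be as in Definition~\ref{def:vm}, with $\E_\nu g=1$. The variational formula for entropy gives $s\,\E_\nu[gX_a]\le\Ent_\nu g+Cp^ks^2$ for all $s$. Optimizing in $s$ gives $(\E_\nu[gX_a])^2\le4Cp^k\Ent_\nu g$. By the Markov property, $\E_\nu[g\mid\sigma_v=a]=1+\E_\nu[gX_a]$. Therefore
\[
\Ent_\nu(\E_\nu[g\mid\sigma_v])\le\Var_\nu(\E_\nu[g\mid\sigma_v])\le4Cp^{\lfloor\alpha\ell\rfloor}\Ent_\nu g.\qedhere
\]
\end{proof}

\section{The two-color threshold: Proof of Theorem~\ref{thm:small}}\label{sec:two}

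Put $r=\sqrt d$, $\kappa=q-2$ and $s(x)=x+\dots+x^{d-1}$. If all children of a vertex have messages proportional to $(1,1,y,\dots,y)$, then the vertex has a message of the same form with $y$ replaced by $F(y)^d$. Here $F$ is the increasing function
\[
F(y)=\frac{2+(\kappa+\lambda)y}{2+\lambda+\kappa y}.
\]
For $0<x<1$, a direct calculation gives
\begin{equation}\label{eq:sign}
F(x^d)-x=\frac{(1-x)s(x)}{2+\lambda+\kappa x^d}\big(\Lambda(x)-\lambda\big),
\qquad\text{where }\Lambda(x)=\frac{2+\kappa x^d}{s(x)}.
\end{equation}
Note that $\hat\lambda:=e^{\hat\beta}-1=\Lambda(x_d)$. Let $x_0$ be the unique root in $(0,1)$ of $(2+\kappa x^d)x=2(1-x^d)$. The theorem follows from two propositions.

\begin{proposition}\label{prop:slow}
Let $x_*=x_d$, or let $x_0\le x_*\le x_d$. For every $h$ there is a boundary condition under which $\trel=n^{\Omega(1)}$ if $\lambda>\Lambda(x_*)$, and $\trel=\Omega(h^2)$ if $\lambda=\hat\lambda$.
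\end{proposition}

\begin{proposition}\label{prop:fast}
If $q\le q_d$ and $\lambda<\hat\lambda$, then $\chi^*<\infty$.
\end{proposition}

We first record some elementary facts.

\begin{lemma}\label{lem:Lambda}
If $x_d\le x<x_0$, then $\Lambda'(x)<0$. If $x_0<x_d$, then $\Lambda'(x_d)>0$. Moreover,
\begin{equation}\label{eq:x0}
x_d<x_0\iff\kappa y_d<\frac{2(1-(r+1)y_d)}{r-1+y_d},
\end{equation}
and the same equivalence holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Let $y=x^d$, $w=\kappa y$ and $R=1+s(x)=(1-y)/(1-x)$. From $(1-x)xs'(x)=s(x)-(d-1)y$ we get
\[
\frac{x\Lambda'(x)}{\Lambda(x)}=\frac{dw}{2+w}-\frac R{1-y}\Big(1-\frac{d-1}{R-1}\,y\Big).
\]
The inequality $x<x_0$ says that $(2+w)x<2(1-y)$. Since $x=1-(1-y)/R$, this is equivalent to
\[
\frac{dw}{2+w}<\frac{d/R}{1-y}\big(1-(R+1)y\big),
\]
and $x>x_0$ is equivalent to the reverse inequality. If $x\ge x_d$ then $R^2\ge d$. So $d/R\le R$ and $(d-1)/(R-1)\le R+1$, with equality in both at $x=x_d$. The two claims about $\Lambda'$ follow. Solving $(2+w)x<2(1-y)$ for $w$ at $x=x_d$ gives~\eqref{eq:x0}.
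\end{proof}

\begin{lemma}\label{lem:num}
We have $y_d\le3/(8d)$. If $q\le q_d$, then $\Lambda\ge\hat\lambda$ on $(0,x_d]$, and $(1+\hat\lambda)x_d^2\le1$.
\end{lemma}

\begin{proof}
The strictly convex function $\psi(y)=(1-(1-y)/r)^d$ has the fixed points $y_d$ and $1$ in $[0,1]$. So it suffices to show $\psi(y^\circ)\le y^\circ$ for $y^\circ=3/(8d)$. For $d=3$ and $d=4$ we have $\psi(y^\circ)<0.122$ and $\psi(y^\circ)<0.090$, respectively. For $d\ge5$ let $u=1-y^\circ\ge0.925$. Then
\[
\log\psi(y^\circ)\le-ru-\frac{u^2}2-\frac{u^3}{3r}\le-r-0.378.
\]
Since $r^2e^{-r}\le4e^{-2}$, we get $d\,\psi(y^\circ)\le4e^{-2.378}<3/8$.

Now let $q\le q_d$, so that $w:=\kappa y_d\le1/(2r)$. Since $(r+1)y_d<\frac12$, the bound on $\kappa y_d$ in~\eqref{eq:x0} exceeds $1/r$. So $x_d<x_0$ and $\Lambda'(x_d)<0$. The polynomial $2+\kappa x^d-\hat\lambda s(x)$ is therefore positive at $0$ and just to the left of its zero $x_d$. By Descartes' rule it has at most two positive zeros, counted with multiplicity. Hence it has none in $(0,x_d)$.

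The last claim is equivalent to $r+1+w\le\frac d{r-1}\big(1+\frac{y_d}{r-1}\big)^{-2}$. The right side is at least $r+1+\frac1{r-1}-\frac{2dy_d}{(r-1)^2}$. For $r\ge2$,
\[
\frac1{r-1}-\frac{2dy_d}{(r-1)^2}-w\ge\frac1{r-1}-\frac3{4(r-1)^2}-\frac1{2r}=\frac{(2r+1)(r-2)}{4r(r-1)^2}\ge0.
\]
For $d=3$ we have $0.4909<x_3<0.4910$. Then $q\le4$ and $1+\hat\lambda<4.06$, so $(1+\hat\lambda)x_3^2<0.98$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Part (i) is Proposition~\ref{prop:slow} with $x_*=x_d$. Part (ii) follows from Proposition~\ref{prop:fast} and Theorem~\ref{thm:crit}. For $q=2$, part (iii) is the known value of $\beta_r$.

Let $q\ge3$. Mossel and Peres~\cite{MP} proved non-reconstruction for the symmetric $q$-ary channel with off-diagonal entries $\epsilon<1/q$ whenever $d(1-q\epsilon)^2\le1-(q-2)\epsilon$. Here $\epsilon=1/(\lambda+q)$, and the condition reads $d\lambda^2\le(\lambda+2)(\lambda+q)$. It suffices to show that this holds strictly at $\hat\lambda$. With $w=\kappa y_d$ we have $r\hat\lambda=\hat\lambda+2+w$. So the strict inequality is equivalent to $2y_d(\hat\lambda+2)+y_dw<\hat\lambda+2$. This holds because $w<(r-1)\hat\lambda$ and $(r+1)y_d<1$.
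\end{proof}

\begin{remark}\label{rem:range}
Suppose that $q\ge2+2/((\sqrt d-1)y_d)$. By Lemma~\ref{lem:Lambda}, some $x_*\in[x_0,x_d)$ has $\Lambda(x_*)<\hat\lambda$. Proposition~\ref{prop:slow} then gives polynomial relaxation time for some $\beta<\hat\beta$. So Theorem~\ref{thm:small}(ii) fails for these $q$.
\end{remark}

\subsection{Slow mixing: Proof of Proposition~\ref{prop:slow}}

For odd $d$ the boundary condition below does not treat colors $1$ and $2$ symmetrically. The next lemma shows that this asymmetry cannot drive the recursion out of the two-color phase.

\begin{lemma}\label{lem:trap}
Let $q\ge3$, $x_0\le x<1$, $y=x^d$ and $\lambda\ge\Lambda(x)$. Let $(a,b,e,\dots,e)$ be a probability vector with $e\le\min(a,b)$ and $e\le y\sqrt{ab}$. Then $1+\lambda e\le x\sqrt{(1+\lambda a)(1+\lambda b)}$.
\end{lemma}

\begin{proof}
The ratio of the left side to the right side is nonincreasing in $\lambda$, so we may take $\lambda=\Lambda(x)$. Let $w=\kappa y$. From $1\ge2\sqrt{ab}+\kappa e$ we get $e\le e^*:=y/(2+w)$. Since $a+b=1-\kappa e$ and $ab\ge e^2/y^2$, it suffices to show that
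\[
P(e)=x^2\big(1+\lambda-\lambda\kappa e+\lambda^2e^2/y^2\big)-(1+\lambda e)^2
\]
is nonnegative on $[0,e^*]$. The quadratic $P$ is convex because $x>y$. Also $P(e^*)=0$, because $F(y)=x$. Using $\lambda/(2+w)=(1-x)/(x-y)$, we find
\[
P'(e^*)=\frac{\lambda x}y\big(2(1-y)-(2+w)x\big),
\]
which is at most $0$ because $x\ge x_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Give the root type $1$. Recursively, give $\lceil d/2\rceil$ children of each vertex of $T$ its own type, and give the other children the other type in $\{1,2\}$. Color each boundary vertex by its type.

By induction, a vertex of type $1$ and height $k$ has message $(a_k,b_k,e_k,\dots,e_k)$ with $a_k\ge b_k\ge e_k$. A vertex of type $2$ has the same message with $a_k$ and $b_k$ exchanged. By~\eqref{eq:rec} and~\eqref{eq:contr}, $\log(a_k/b_k)\le\beta p^k$. Put $y_k=e_k/\sqrt{a_kb_k}$ and $\vartheta_k=\lambda b_k/(1+\lambda b_k)$. Then
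\begin{equation}\label{eq:yk}
y_{k+1}=\Big(\frac{1+\lambda e_k}{\sqrt{(1+\lambda a_k)(1+\lambda b_k)}}\Big)^d=F(y_k)^d+O(p^k),
\qquad
\vartheta_k=\frac\lambda{2+\lambda+\kappa y_k}+O(p^k).
\end{equation}
We claim that
\begin{equation}\label{eq:vt}
\liminf_k\vartheta_k>1/r\ \text{ if }\lambda>\Lambda(x_*),
\qquad
\vartheta_k\ge1/r-O(e^{-ck})\ \text{ if }\lambda=\hat\lambda.
\end{equation}
For $q=2$ we have $\kappa=0$ and $\Lambda(x_*)\ge\hat\lambda$, and the claim is immediate. Let $q\ge3$, and take $x_*=x_d$ in the case $\lambda=\hat\lambda$.

Put $X=\max(x_*,x_0)$. Either $X=x_*$, or $\Lambda$ is strictly decreasing on $[x_*,X]$ by Lemma~\ref{lem:Lambda}. In both cases $\lambda\ge\Lambda(X)$. Starting from the point masses on $\partial T$, Lemma~\ref{lem:trap} gives $y_k\le X^d$ for all $k$. Write $\limsup y_k=\bar x^{\,d}$. By~\eqref{eq:yk}, $\bar x\le F(\bar x^{\,d})$. So by~\eqref{eq:sign}, either $\bar x=0$ or $\Lambda(\bar x)\ge\lambda$. Since $\bar x\le X$, this forces $\bar x\le x_*$. If $\lambda>\Lambda(x_*)$, we conclude that
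\[
\liminf_k\vartheta_k>\frac{\Lambda(x_*)}{2+\Lambda(x_*)+\kappa x_*^d}=\frac1{1+s(x_*)}\ge\frac1r.
\]
If $\lambda=\hat\lambda$ and $x_0\le x_d$, then $y_k\le y_d$ for all $k$. If $\lambda=\hat\lambda$ and $x_0>x_d$, then $\Lambda'(x_d)<0$. By~\eqref{eq:sign}, the increasing map $y\mapsto F(y)^d$ then has derivative less than $1$ at its fixed point $y_d$. Together with $\limsup y_k\le y_d$ and~\eqref{eq:yk}, this gives $y_k\le y_d+O(e^{-ck})$. This proves~\eqref{eq:vt}.

Now consider the cone of vectors $f$ with $f_1\ge f_a\ge f_2$ for all $a$. Let $m$ be a message at height $k$, let $f$ be in the cone, and put $g=f-m(f)$. Then $g_1\ge0\ge g_2$, and $t_a\le\min(t_1,t_2)=\vartheta_k$ for $a\ge3$. By~\eqref{eq:K}, $K_mf$ lies in the cone, and
\[
(K_mf)_1-(K_mf)_2=t_1g_1-t_2g_2\ge\vartheta_k(f_1-f_2).
\]
We apply this repeatedly to $f=(1,-1,0,\dots,0)$.

If $\lambda>\Lambda(x_*)$, then by~\eqref{eq:vt} there is $\vartheta>1/r$ with $I(\mathrm{root},u)\ge c\vartheta^h$ for every leaf $u$. Hence $\chi(\tau)\ge c(d\vartheta^2)^h=n^{\Omega(1)}$, and Proposition~\ref{prop:linear} applies.

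If $\lambda=\hat\lambda$, then~\eqref{eq:vt} gives $(K_{v,u}f)_1-(K_{v,u}f)_2\ge cr^{-j}$ for all $u\in L(v,j)$. Let $|u|$ denote the depth of $u$, and take $g_u=r^{-|u|}f$ in Proposition~\ref{prop:linear}. Then $\sum_u\|g_u\|^2=2(h+1)$ and $\|G_v\|\ge c(h+1-|v|)r^{-|v|}$. So $\sum_v\|G_v\|^2\ge ch^3$, and $\trel\ge ch^2$.
\end{proof}

\subsection{Fast mixing: Proof of Proposition~\ref{prop:fast}}

Throughout this subsection $q\le q_d$, $\lambda<\hat\lambda$ and $w=\kappa y_d$, so that $w\le\frac12$. Let $\mathcal A(y)$ be the set of probability vectors $m$ with $m_c\ge y\sqrt{m_am_b}$ for all distinct colors $a,b,c$. For $q=2$ there is no constraint.

\begin{lemma}\label{lem:absorb}
There is $H=H(q,d,\beta)$ such that, under any boundary condition, every message at height at least $H$ lies in $\mathcal A(y_d)$.
\end{lemma}

\begin{proof}
We may assume $q\ge3$. Let $0\le y\le y_d$ and $x=\min\{F(y),x_d\}$, so that $y\le x$. Let $m\in\mathcal A(y)$, let $a,b,c$ be distinct, and put $g=\sqrt{m_am_b}$. Then $m_a+m_b\le1-\kappa yg$, and hence $g\le g^*:=1/(2+\kappa y)$. Therefore
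\[
(1+\lambda m_c)^2-x^2(1+\lambda m_a)(1+\lambda m_b)\ge(1+\lambda yg)^2-x^2\big(1+\lambda-\lambda\kappa yg+\lambda^2g^2\big).
\]
The right side is concave in $g$. At $g=0$ it equals $1-(1+\lambda)x^2$, which is nonnegative by Lemma~\ref{lem:num}. At $g=g^*$ it equals $(1+\lambda g^*)^2(F(y)^2-x^2)\ge0$. So it is nonnegative on $[0,g^*]$.

By~\eqref{eq:rec}, if all children of a vertex have messages in $\mathcal A(y)$, then its own message lies in $\mathcal A(\min\{F(y)^d,y_d\})$. By Lemma~\ref{lem:num} and~\eqref{eq:sign}, the continuous function $F(y)^d-y$ is positive on $[0,y_d]$. Starting from $y=0$, we therefore reach $y_d$ in a bounded number of steps.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $m\in\mathcal A(y_d)$ be positive, and let $\hat t_a=\hat\lambda m_a/(1+\hat\lambda m_a)$. Then for all $f\in\mathbb R^q$,
\[
\sum_a\hat t_a^{\,2}\big(f_a-m(f)\big)^2\le\frac1d\,\|f\|^2.
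\]
\end{lemma}

\begin{proof}
Let $\xi=(2+w)m$, and order the colors so that $\xi_1\ge\xi_2\ge\cdots$. Let $e=\sum_{a\ge3}\xi_a$. Then $e\ge w\sqrt{\xi_1\xi_2}$ and $\xi_1+\xi_2+e=2+w$, which together give $\xi_1\xi_2\le1$. Consider the positive semidefinite matrix
\[
\mathsf H=\operatorname{diag}(\xi)-\frac{\xi\xi^{\mathsf T}}{2+w}.
\]

\emph{Step 1: the eigenvalues of $\mathsf H$ are at most $1$.} This is clear if $\xi_1\le1$. Otherwise write $\xi_1=1+\alpha$ and $\xi_2=1-\alpha'$, with $\alpha,\alpha'>0$. The matrix $\mathrm{Id}-\mathsf H$ is the sum of $\operatorname{diag}(1-\xi)$ and a positive semidefinite matrix of rank one. So it has at least $q-1$ positive eigenvalues. Its determinant is
\[
\frac{\prod_a(1-\xi_a)}{2+w}\sum_a\frac{\xi_a}{1-\xi_a}.
\]
The product is negative, so it suffices to show that the sum is nonpositive. With $\delta=\alpha'-\alpha=e-w$, this reads
\begin{equation}\label{eq:secular}
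\sum_{a\ge3}\frac{\xi_a}{1-\xi_a}\le2+\frac\delta{\alpha\alpha'}.
\end{equation}

Suppose first that $\delta\le0$. Then $e\le\frac12$, so the left side of~\eqref{eq:secular} is at most $1$. Also $w+\delta=e\ge w\xi_1\xi_2=w(1-\delta-\alpha\alpha')$. Hence $\delta/(\alpha\alpha')\ge-w/(1+w)\ge-1$, and~\eqref{eq:secular} holds.

Suppose next that $\delta>0$. For $a\ge3$ we have $1-\xi_a\ge\alpha'\ge\delta$ and $1-\xi_a\ge1-w-\delta$. Hence $1-\xi_a\ge(1-w)/2$ as well. Since $e=w+\delta$, the left side of~\eqref{eq:secular} is at most $2w/(1-w)+\delta/\alpha'$. This proves~\eqref{eq:secular}, because $w\le\frac12$ and $\alpha<\alpha'<1$.

\emph{Step 2: a tangent line.} Let $b=\hat\lambda/(2+w)=1/(r-1)$ and $t=b/(1+b)=1/r$. Then $\hat t_a^{\,2}=t^2\xi_a\varphi(\xi_a)$, where $\varphi(z)=z(1+b)^2/(1+bz)^2$. One checks the identity
\[
2t+(1-2t)z-\varphi(z)=\frac{b(z-1)^2\big(2-b(b-1)z\big)}{(1+b)(1+bz)^2}.
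\]
For $d\ge3$ we have $b(b-1)\le\frac12$, and $\xi_a\le\frac52$. So $\varphi(\xi_a)\le2t+(1-2t)\xi_a$.

Put $g=f-m(f)$. Then $(\mathsf Hf)_a=\xi_ag_a$ and $f^{\mathsf T}\mathsf Hf=\sum_a\xi_ag_a^2$. Therefore
\[
\sum_a\hat t_a^{\,2}g_a^2\le t^2f^{\mathsf T}\big(2t\mathsf H+(1-2t)\mathsf H^2\big)f\le t^2|f|^2.
\]
The last inequality uses Step 1 and the bound $1-2t\eta-(1-2t)\eta^2=(1-\eta)(1+(1-2t)\eta)\ge0$ for $\eta\in[0,1]$. The left side does not change when a constant is added to $f$, so $|f|$ may be replaced by $\|f\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
Let $\gamma=\lambda(1+\hat\lambda)/(\hat\lambda(1+\lambda))<1$. Then $t_a\le\gamma\hat t_a$ for every message. By~\eqref{eq:K} and Lemmas~\ref{lem:absorb} and~\ref{lem:norm}, the kernel $K_{m_u}$ has operator norm at most $\gamma/\sqrt d$ whenever $u$ has height at least $H$. The lowest $H$ kernels on a path contribute a bounded factor. So $S_v(k)\le C\gamma^{2k}$ for all $v$, $k$ and $\tau$.
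\end{proof}

\section{Slow mixing at the uniqueness threshold: Proof of Theorem~\ref{thm:large}}\label{sec:large}

Optimality for $\beta<\beta_u$ is part of~\eqref{eq:old}, so we only need the lower bound. Fix $d$, let $q$ be large, and put $\lambda_u=e^{\beta_u}-1$.

Suppose first that $\lambda>3\sqrt q$, and take $x_*=(2/\kappa)^{1/(d+1)}$. Then $(2+\kappa x_*^d)x_*\ge2$, so $x_*\ge x_0$. For large $q$ we also have $x_*\le x_d$. Moreover $\Lambda(x_*)\le4/x_*^2\le\sqrt{8\kappa}<\lambda$, so Proposition~\ref{prop:slow} applies.

From now on $\lambda_u\le\lambda\le3\sqrt q$. The notation $o(1)$ refers to $q\to\infty$, uniformly in $\lambda$ and in the tree. We shall build a branching subtree along which color $1$ has small constant probability. Each of its edges will transmit almost perfectly whether or not the spin equals $1$.

Let $U_v(a)\ge1$ be the product in~\eqref{eq:rec}, so that $m_v(a)\le U_v(a)/q$. Put $\omega_v=U_v(1)/q$. Call a boundary condition \emph{sparse} if no color other than $1$ appears twice below a vertex of height $2$.

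\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item[(a)] Let $v$ have height at least $2$, and let the color $a$ appear at most once below each vertex of height $2$ in $T_v$. Then $U_v(a)=1+o(1)$. In particular, under a sparse boundary condition $m_v(1)=\omega_v/(\omega_v+1+o(1))$.
\item[(b)] There is $x\in(0,1)$ such that $1+\lambda m_v(1)\ge1/x$ whenever all boundary spins below $v$ equal $1$, and
\[
x^{-d}=(d-1+o(1))q,\qquad\lambda_ux=\frac d{d-1}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At height $1$ we have $U(a)\le(1+\lambda B/q)(1+\lambda/q)^{d-1}\le11$. If all children of a vertex have $U(a)\le11$, then the vertex has $U(a)\le(1+33/\sqrt q)^d=1+o(1)$. Induction on the height completes the proof.

(b) Evaluating the ratio in~\eqref{eq:bu} at $(q-1)^{-1/d}$ gives $\lambda_u\le2(q-1)^{1/d}$. The ratio is at least $(q-1)x^d/(d-1)$, and it diverges at $0$. So the infimum is attained at an interior point $x=o(1)$. With $w=(q-1)x^d$, the vanishing of the derivative gives $dw/(1+w)=xs'(x)/s(x)=1+o(1)$. Hence $w=\frac1{d-1}+o(1)$, and both asymptotic formulas follow.

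Under the all-$1$ boundary condition, messages are proportional to $(1,z,\dots,z)$ with $z\le1$. For such a message,
\[
\frac{1+\lambda m(2)}{1+\lambda m(1)}=\frac{1+(q-1+\lambda)z}{1+\lambda+(q-1)z}.
\]
This expression increases in $z$, is nonincreasing in $\lambda$, and equals $x$ at $(z,\lambda)=(x^d,\lambda_u)$. By induction from $z=0$, it is at most $x$ at every height.
\end{proof}

Let $\delta=1/100$. Call a sparse boundary condition on $T_v$ \emph{good} if $\delta^2/2\le\omega_v\le\delta$, and \emph{ripe} if $\delta/2\le\omega_v\le\delta$. Choose $k_0\ge3$ with $2\beta p^{k_0-1}\le\log2$.

\begin{lemma}\label{lem:tune}
Let $v$ have height $k\ge k_0$ and let $j\in\{0,1,2\}$. Suppose that $j$ children of $v$ carry the same good boundary condition, with value $\omega$. Then the other children can be given sparse boundary conditions so that $\omega_v\le\delta$ and
\[
\omega_v\ge\delta/2\ \ (j=0),\qquad
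\omega_v\ge\min\{\delta/2,\,2\omega\}\ \ (j=1),\qquad
\omega_v\ge\min\{\delta/2,\,2\omega^2\}\ \ (j=2).
\]
\end{lemma}

\begin{proof}
Below the other $d-j\ge1$ children, start from a sparse boundary condition that does not use color $1$. One exists when $q>d^3$. By Lemma~\ref{lem:sparse}(a), initially
\[
\omega_v\le(1+o(1))\frac{(1+\lambda\delta)^2}q\le9\delta^2+o(1)<\delta.
\]
Now switch these boundary spins to $1$, one at a time. This preserves sparseness. A switch changes the logarithm of the message at one leaf by a vector of oscillation at most $2\beta$. By~\eqref{eq:contr}, it changes $\log\omega_v$ by at most $2\beta p^{k-1}\le\log2$.

By Lemma~\ref{lem:sparse}, after all the switches we have
\[
\omega_v\ge\frac{x^{-(d-j)}}q\Big(\frac{\lambda_u\omega}{1+\delta+o(1)}\Big)^j
=(d-1+o(1))\Big(\frac{d\,\omega}{(d-1)(1+\delta)}\Big)^j.
\]
This exceeds $\delta$ for $j=0$, and it exceeds $2\omega^j$ for $j=1,2$. Stop just before $\omega_v$ first exceeds $\delta$, or at the end if that never happens. In the first case $\omega_v\ge\delta/2$, and in the second case the displayed bound applies.
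\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We construct good boundary conditions for the heights $k_0,k_0+1,\dots,h$ in turn. At height $k_0$ use Lemma~\ref{lem:tune} with $j=0$. At each later height, place the previous boundary condition below $j$ children and apply the lemma. Take $j=2$ if the previous one is ripe, and $j=1$ otherwise. The result is good in both cases. Since $2^7\delta^2/2>\delta/2$, at most seven steps with $j=1$ occur in a row.

Call the root \emph{active}, and recursively call the $j$ prescribed children of an active vertex active. There are at least $2^{\lfloor(h-k_0)/8\rfloor}$ active vertices at height $k_0$.

By Lemma~\ref{lem:sparse}(a), the message $m$ of an active vertex satisfies $\delta^2/3\le m(1)\le\delta$, and $m(a)=o(1)$ for $a\ne1$. Since $\lambda\ge\lambda_u\to\infty$, we have $t_1=1-o(1)$. Also $t_1\ge t_a$ for all $a$.

Suppose that $f_1-\max_{a\ne1}f_a\ge\eta>0$, and put $g=f-m(f)$. Then $g_1\ge(1-m(1))\eta$. For $a\ne1$, the difference $t_1g_1-t_ag_a$ is at least $t_1g_1$ if $g_a\le0$, and at least $t_1(g_1-g_a)$ otherwise. By~\eqref{eq:K},
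\[
(K_mf)_1-\max_{a\ne1}(K_mf)_a\ge t_1(1-m(1))\eta\ge0.98\,\eta.
\]
Starting from $f=(1,0,\dots,0)$, we get $I(\mathrm{root},u)\ge0.98^{h-k_0}/\sqrt2$ for every active $u$ at height $k_0$. Hence
\[
\chi(\tau)\ge\frac14\big(2\cdot0.98^{16}\big)^{(h-k_0)/8}\ge\frac14\,(1.4)^{(h-k_0)/8}=n^{\Omega(1)}.
\]
Proposition~\ref{prop:linear} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BKMP} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131, 2005.

\bibitem{BCSV} A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c} and E.~Vigoda. The Swendsen-Wang dynamics on trees. \emph{Random Structures Algorithms} 62, 2023. arXiv:2007.08068.

\bibitem{BGPZ} A.~Blanca, R.~Gheissari, H.~Park and X.~Zhang. Rapid mixing of Potts Glauber dynamics throughout uniqueness. arXiv:2610.42059, 2026.

\bibitem{BRZ} P.~Bleher, J.~Ruiz and V.~Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. \emph{J. Stat. Phys.} 79, 1995.

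\bibitem{DLP} J.~Ding, E.~Lubetzky and Y.~Peres. Mixing time of critical Ising model on trees is polynomial in the height. \emph{Comm. Math. Phys.} 295, 2010.

\bibitem{ES} R.~Edwards and A.~Sokal. Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38, 1988.

\bibitem{GRR} D.~Gandolfo, M.~Rahmatullaev and U.~Rozikov. Boundary conditions for translation-invariant Gibbs measures of the Potts model on Cayley trees. arXiv:1504.01265.

\bibitem{Hag} O.~H\"aggstr\"om. The random-cluster model on a homogeneous tree. \emph{Probab. Theory Related Fields} 104, 1996.

\bibitem{Huber} M.~Huber. A bounding chain for Swendsen-Wang. \emph{Random Structures Algorithms} 22, 2003.

\bibitem{JM} S.~Janson and E.~Mossel. Robust reconstruction on trees is determined by the second eigenvalue. \emph{Ann. Probab.} 32, 2004.

\bibitem{KR} C.~K\"ulske and U.~Rozikov. Fuzzy transformations and extremality of Gibbs measures for the Potts model on a Cayley tree. arXiv:1403.5775.

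\bibitem{KRK} C.~K\"ulske, U.~Rozikov and R.~Khakimov. Description of the translation-invariant splitting Gibbs measures for the Potts model on a Cayley tree. arXiv:1310.6220.

\bibitem{MSW04} F.~Martinelli, A.~Sinclair and D.~Weitz. Glauber dynamics on trees: boundary conditions and mixing time. \emph{Comm. Math. Phys.} 250, 2004.

\bibitem{MSW07} F.~Martinelli, A.~Sinclair and D.~Weitz. Fast mixing for independent sets, colorings, and other models on trees. \emph{Random Structures Algorithms} 31, 2007.

\bibitem{MP} E.~Mossel and Y.~Peres. Information flow on trees. \emph{Ann. Appl. Probab.} 13, 2003.

\bibitem{RSVVY} R.~Restrepo, D.~\v{S}tefankovi\v{c}, J.~Vera, E.~Vigoda and L.~Yang. Phase transition for Glauber dynamics for independent sets on regular trees. arXiv:1007.2255.

\bibitem{SZ} A.~Sly and Y.~Zhang. Glauber dynamics of colorings on trees. arXiv:1412.3156.

\bibitem{SW} R.~Swendsen and J.-S.~Wang. Nonuniversal critical dynamics in Monte Carlo simulations. \emph{Phys. Rev. Lett.} 58, 1987.

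\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
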